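# Exact quantum circuit decompilation: the shortest loop program, correct at every size, in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum architecture search produces circuits for a few register sizes, but an explanation of those circuits is a program that generates them at every size. Xie, Sarkar and Feld proposed to evolve such programs by genetic programming. Their tool, DeQompile, does not reach an exact fit on the quantum Fourier transform, and it gives no guarantee beyond the training sizes.

We close both gaps for every fixed finite menu of loop headers and gate statements, at any fixed nesting depth. First, a deterministic polynomial-time algorithm finds a shortest program that reproduces the training circuits, even when commuting gates have been reordered. Second, if the target program has $s$ statements, then every program over the menu that reproduces its circuits up to $\exp(O(\sqrt{\log s\log\log s}))=s^{o(1)}$ qubits reproduces them at all sizes. The results cover GHZ preparation, the Fourier transform, phase estimation and their gate-by-gate translations into native gates. The guarantees are asymptotic, and we report no implementation.

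## 1 Introduction

Quantum algorithms are usually stated as circuit families indexed by the number $n$ of qubits. Automated circuit design returns individual members of such a family as flat gate lists. To understand a design, or to scale it up, one needs the rule behind these lists.

Xie, Sarkar and Feld [1] formulated this task as decompilation: given the QASM of circuits $C_2,\dots,C_N$, find a short Qiskit program that generates them and extends to larger $n$. Their tool DeQompile evolves abstract syntax trees (ASTs) of nested loops under a textual similarity score. They report exact fits for simple one-qubit patterns and lower scores after gate decomposition. For the quantum Fourier transform (QFT) on 6–10 qubits, the score plateaus near 0.85. They also note that their score does not recognize reorderings of commuting gates.

A guarantee for this task has to overcome two obstacles. There are exponentially many programs of a given length, and a program that fits the data might fail at the next size.

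In this article we treat the first obstacle by dynamic programming over statement counts. We treat the second by a pumping argument, which turns a disagreement between two programs at a large size into a disagreement at a smaller one. Together they give a polynomial-time decompiler whose output is a shortest program for the entire infinite family. To our knowledge, no earlier quantum circuit decompiler has such a guarantee.

## 2 Background

### 2.1 Decompilation

The closest recent system is Quelle [2]. It recovers loops and library calls from one routed and optimized circuit, and checks its output against that circuit. It handles compiler transformations that we do not. However, its recovery of structure is best-effort, and its check concerns the given size only. Classical nested-loop recognition [3] likewise fits a given trace.

Guarantees for all sizes are available when more than examples is supplied. QSynth [4] synthesizes programs from a specification. Chuklanov [5] checks unitary equivalence of two given ladder programs, a class with unnested loops that excludes the QFT. For words of the form $u_0v_1^nu_1\cdots v_k^nu_k$, Saarela [6] shows that agreement at a number of exponents linear in the number of loops forces agreement at all exponents. Our programs also have nested loops, with bounds, qubits and angles that depend on the counters. Our learning criterion follows identification from polynomial time and data [7].

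### 2.2 Commuting gates

A *gate* consists of a name, a nonempty tuple of qubits and an angle. Its *site* is its name together with its qubit tuple. A circuit is a word of gates.

A *commutation rule* specifies, symmetrically, which pairs of distinct sites may be swapped when their gates are adjacent. It may depend only on the two names and on which qubit arguments coincide. All other pairs of sites, including a site paired with itself, are *dependent*. We write $C\sim C'$ if allowed swaps turn $C$ into $C'$.

The empty rule gives literal equality. Other rules may swap gates on disjoint qubits, diagonal gates, or CNOTs with a common control. If the rule swaps only commuting operators, then $C\sim C'$ implies that the two circuits have the same unitary.

The projection lemma for partial commutation [8] says that two words are equivalent exactly when their projections onto every pair of non-commuting or equal letters agree. The gates at two dependent sites are pairwise unswappable, so it takes the following form.

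**(P)** $C\sim C'$ if and only if, for every dependent pair of sites, erasing all gates at other sites leaves the same word in $C$ and in $C'$.

### 2.3 Periods and small moduli

We use two further standard facts.

**(F)** A word with periods $p,q$ and length at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$ [9].

**(D)** Every nonzero integer of absolute value at most $X\ge2$ has a non-divisor $p$ with $2\le p=O(\log X)$. This follows from $\operatorname{lcm}(1,\dots,k)\ge2^k$ for $k\ge7$ [10].

We put $\psi(x)=\sqrt{\log x\,\log\log x}$ for $x\ge16$, and $\psi(x)=\psi(16)$ for smaller $x$.

## 3 Quantum circuit decompilation

### 3.1 Problem formulation

An *expression* is built from $n$, loop counters and integers. The allowed operations are addition, subtraction, multiplication by constants, `abs`, `min`, `max`, floor division by positive constants, and reduction modulo $n$. There are two kinds of statements.

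- A *loop* `for i in range(e)` has a sequence of statements as its body. It does nothing if $e\le0$. Trip counts 0 and 1 express conditionals.
- A *gate statement* has a name, qubit expressions reduced modulo $n$, and an angle $\pi/V$, where
$$V=r\,2^{a}+r'b .$$
Here $a,b$ are expressions and $r,r'$ are rational constants. Gates without an angle have $V=1$.

Angles are given and compared exactly. Ill-formed gates, with a repeated qubit or $V=0$, are kept as formal letters.

A *menu* consists of a maximal nesting depth $d$ and, for each nesting level, finite sets of permitted loop headers and gate statements. A *program* is any finite nested sequence of statements from the menu. Its *size* is its number of statements, and $P(n)$ is the circuit that it emits on input $n\ge2$.

DeQompile uses loop bounds `abs(affine)`, qubits `affine % n` and angles $\pm\pi/(2^a+b+c)$. Its search space is therefore of this kind, once loop depth and expression length are bounded and its random constants are restricted to a finite set of rationals. Program length is not bounded.

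Fix a menu and a commutation rule. Implied constants may depend on both, and on nothing else. A program $Q$ is *consistent* with circuits $C_2,\dots,C_N$ if $Q(n)\sim C_n$ for $2\le n\le N$.

**Theorem 1 (fitting).** A deterministic algorithm, given $C_2,\dots,C_N$, returns a shortest consistent program or reports that none exists. It runs in time polynomial in the input length.

**Theorem 2 (generalization).** There is a constant $c$ such that the following holds with $N(s)=\lceil e^{c\,\psi(s)}\rceil$. Let $P$ be a program of size $s$, and let $Q$ be a program of any size. If $P(n)\sim Q(n)$ for $2\le n\le N(s)$, then $P(n)\sim Q(n)$ for all $n\ge2$.

**Corollary 3 (exact decompilation).** Let $P$ have size $s$, let $N\ge N(s)$, and let $C_n\sim P(n)$ for $2\le n\le N$. The algorithm of Theorem 1 returns a shortest program $Q$ satisfying $Q(n)\sim P(n)$ for all $n\ge2$. It does not need to know $s$. For $N=N(s)$, it reads $s^{1+o(1)}$ gates and runs in time $s^{O(1)}$.

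*Proof.* Since $P$ is consistent, the algorithm returns some $Q$, and Theorem 2 applies to it. Every program that is correct at all sizes is consistent, so none is shorter than $Q$.

By induction on the nesting level, every counter and subexpression has value $O(n)$ during an execution. Hence $P(n)$ has $O(sn^d)$ gates, each described by $O(n)$ bits. The stated bounds follow from $N(s)=s^{o(1)}$. ∎

The rest of this section proves Theorem 1. Section 4 proves Theorem 2.

### 3.2 AST representation

A *context* is a sequence of at most $d$ nested loop headers. A *type* is a context together with a gate statement permitted inside it. The number $t$ of types is a constant.

A *block* is a sequence of statements in some context. Its *profile* is the vector in $\mathbb N^t$ that counts its gate statements by type, including those inside its loops. Once $n$ and the enclosing counters are fixed, the multiset of gates emitted by a block depends only on its profile $\beta$. We write this multiset as $[\beta](n,i_1,\dots,i_k)$.

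The *address* of a statement inside $k$ loops is
$$\omega=(\alpha_0;\ h_1,\beta_1,\alpha_1;\ \dots;\ h_k,\beta_k,\alpha_k).$$
Here $h_j$ is the header of the $j$-th enclosing loop, and $\beta_j$ is the profile of its whole body. The vector $\alpha_j$ is the profile of the statements of that body that end before our statement begins. The vector $\alpha_0$ plays the same role at the top level.

When the statement is executed with counters $i_1,\dots,i_k$, the multiset of previously emitted gates is
$$\mu=[\alpha_0](n)+\sum_{j=1}^k\Big(\sum_{0\le x<i_j}[\beta_j](n,i_1,\dots,i_{j-1},x)+[\alpha_j](n,i_1,\dots,i_j)\Big).\tag{1}$$
It depends on the surrounding program only through $\omega$.

### 3.3 Fitness evaluation

We replace the similarity score by an exact test on individual statements. Let $\mu(\sigma)$ be the number of gates of $\mu$ at site $\sigma$.

A gate statement *fits* an address $\omega$ if the following holds for every training size $n$ and every counter tuple allowed by the headers in $\omega$. Suppose the statement emits $g$ at site $\sigma$, and compute $\mu$ from (1). Then:

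1. the $(\mu(\sigma)+1)$-st gate of $C_n$ at site $\sigma$ exists and equals $g$;
2. in $C_n$, that gate is preceded by exactly $\mu(\sigma')$ gates at site $\sigma'$, for every $\sigma'$ dependent on $\sigma$.

There are $O(n^d)$ counter tuples, and each multiset in (1) is obtained by running the loops of each type. The test therefore takes polynomial time.

**Lemma 4.** A program $Q$ is consistent if and only if $|Q(n)|=|C_n|$ at every training size and every gate statement of $Q$ fits its address.

*Proof.* Allowed swaps preserve the length and the relative order of gates at dependent sites. This gives necessity.

Conversely, send the $j$-th gate of $Q(n)$ at each site to the $j$-th gate of $C_n$ at that site. By condition 1, this is a well-defined injection that preserves gates. The lengths agree, so it is a bijection. By condition 2, it preserves the order of any two gates at dependent sites. Now apply (P). ∎

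### 3.4 Workflow

Let $W$ be the total number of gates in the training circuits. In a shortest consistent program, no loop body is empty, and every gate statement emits a gate at some training size. Otherwise a statement could be deleted. So we need only profiles with entries at most $W$.

Let $F(\omega,\gamma)$ be the least size of a block of profile $\gamma$, without empty loop bodies, whose gate statements all fit when the block starts at address $\omega$. It is $\infty$ if there is no such block. The vectors recorded in $\omega$ are treated as given. Write $\omega+\beta$ for the address obtained by adding $\beta$ to $\alpha_k$.

**Algorithm 1.**

1. Set $F(\omega,0)=0$.
2. For $\gamma\ne0$, set $F(\omega,\gamma)$ to the minimum of the following values.
   - For each gate statement $g$ that fits $\omega$ and whose profile $e_g$ satisfies $e_g\le\gamma$:
$$1+F(\omega+e_g,\gamma-e_g).$$
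   - For each permitted next header $h$, and each nonzero $\beta\le\gamma$ supported on types whose context begins with $(h_1,\dots,h_k,h)$:
$$1+F\big((\omega;h,\beta,0),\beta\big)+F(\omega+\beta,\gamma-\beta).$$
3. Minimize $F((0),\gamma)$ over all $\gamma\in\{0,\dots,W\}^t$ such that $[\gamma](n)$ has $|C_n|$ elements at every training size. Return a block attaining the minimum, or report failure if it is infinite.

*Proof of Theorem 1.* Step 2 distinguishes whether the first statement of the block is a gate or a loop. In the loop case, the addresses after the loop depend on its body only through $\beta$. The body and the remainder can therefore be optimized independently.

Each recursive call either decreases the sum of the entries of $\gamma$, or keeps it and increases the nesting level. So the recursion terminates and computes $F$.

Every loop body is constructed with exactly the profile recorded in its address. The addresses used are thus the true addresses in the final program, and Lemma 4 shows that step 3 is correct.

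A table entry is indexed by a context and at most $2d+2$ profiles. There are $O((W+1)^{(2d+2)t})$ entries. Each requires $O((W+1)^t)$ lookups and a constant number of fit tests. ∎

Replacing the unit costs by AST node counts gives the same result for the parsimony measure of [1].

## 4 Challenges

To prove Theorem 2, we take the smallest size at which two programs disagree and try to make it smaller. Doing so changes the trip counts of all loops at once, which could destroy the disagreement. We therefore need a way of distinguishing gate lists that is insensitive to suitable changes in long repetitions.

### 4.1 Separating two gate lists

For $m\ge1$, write $u\equiv_m v$ if $u$ can be turned into $v$ by repeatedly replacing a factor $x^m$ by $x^{2m}$, or conversely. Here $x$ may be any word. The classes form a monoid in which
$$x^j=x^{j'}\quad\text{whenever } j,j'\ge m\text{ and }j\equiv j'\pmod m.\tag{2}$$

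**Lemma 5.** For distinct words $u,v$ of length at most $\ell$, over any alphabet, there is $m\le e^{O(\psi(\ell))}$ with $u\not\equiv_m v$.

Marking the first mismatch by a window with no short period is an idea of Robson [11]. We apply it recursively.

*Proof.* Assume $\ell\ge16$. By (D), every nonzero integer of absolute value at most $\ell$ has a non-divisor at most $p_*=O(\log\ell)$. Fix an even $\tau\ge4$. We construct a separating $m\ge\tau$ in three cases.

*Case 1: the lengths differ.* Choose $p\le p_*$ that does not divide their difference, and put $m=p\tau$. This works because $\equiv_m$ preserves length modulo $m$.

*Case 2: the lengths agree, and the first mismatch is at a position $j\le\tau$.* Put $m=\tau$. This works because $\equiv_\tau$ preserves the first $\tau$ letters.

*Case 3: the lengths agree, and $j>\tau$.* The windows of length $\tau$ ending at $j$ have the form $za$ and $zb$, with letters $a\ne b$.

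Suppose they had periods $q,q'\le\tau/2$, respectively. By (F), $z$ would have period $\gcd(q,q')$, giving $a=z_{\tau-q}=z_{\tau-q'}=b$. So one window, $w$, has no period at most $\tau/2$. By symmetry, assume it is the window in $u$. In any word, occurrences of $w$ are more than $\tau/2$ apart.

If $v$ has an occurrence of $w$ ending after $j$, let $j'$ be the first such end position, and choose $p\le p_*$ not dividing $j'-j$. Otherwise put $p=2$. For a word $y$, let $f(y)$ list the end positions of the occurrences of $w$ in $y$, reduced modulo $p$. Then $|f(y)|\le2|y|/\tau$.

The occurrences ending before $j$ coincide in $u$ and $v$. The next entry of $f(u)$ is $j\bmod p$. The next entry of $f(v)$ is $j'\bmod p$ or is absent. Hence $f(u)\ne f(v)$.

Recursively choose $m'\ge\tau$ with $f(u)\not\equiv_{m'}f(v)$, and put $m=2pm'$. It suffices to show that $y\equiv_m y'$ implies $f(y)\equiv_{m'}f(y')$.

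Consider one replacement, $y=y_0x^my_1$ and $y'=y_0x^{2m}y_1$, with $x$ nonempty. The map $f$ is computed from left to right by a machine that remembers the last $\tau-1$ letters and the position modulo $p$. Since $pm'\ge\tau$, after the machine has read $y_0x^{pm'}$, each further copy of $x^p$ returns it to the same state and emits the same word $z_1$. Thus, for some words $z_0,z_2$,
$$f(y)=z_0z_1^{m'}z_2,\qquad f(y')=z_0z_1^{3m'}z_2 .$$
These are equivalent by (2).

Each use of Case 3 divides the length by at least $\tau/2$. It is therefore used at most $k=\log\ell/\log(\tau/2)$ times, and $m\le p_*\tau(2p_*)^k$. Taking $\tau=2\lceil e^{\psi(\ell)}\rceil$ gives $k\le\sqrt{\log\ell/\log\log\ell}$ and $\log m=O(\psi(\ell))$. ∎

### 4.2 Loop structures

For positive integers $H,R$, call $y,y'\in\mathbb Z^k$ *$(H,R)$-alike* if both of the following hold:

- $y\equiv y'\pmod R$ coordinatewise;
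- for every linear form $\lambda$ with integer coefficients in $[-H,H]$, the values $\lambda(y)$ and $\lambda(y')$ are equal, or both greater than $R$, or both less than $-R$.

A function is *$(H,R)$-regular* if it takes equal values at alike points. Regularity persists when $H$ is increased or $R$ is replaced by a multiple.

A pointwise product of any number of $(H,R)$-regular functions into a monoid is $(H,R)$-regular. Sequential composition of statements therefore costs nothing. The next lemma bounds the cost of a loop. Its proof follows the pattern of quantifier elimination for Presburger arithmetic [12].

**Lemma 6.** Let $\varphi(y,i)$ be an $(H,R)$-regular function into a monoid satisfying (2). Suppose that, for each $y$, it is the identity for all but finitely many $i\in\mathbb Z$. Put $E=H!$. Then
$$\Phi(y)=\prod_{i\in\mathbb Z}\varphi(y,i),$$
with factors in increasing order of $i$, is $(2EH,\,4EmR)$-regular.

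*Proof.* Put $G=4mR$, and let $y,y'$ be $(2EH,EG)$-alike. They are also $(H,R)$-alike, which takes care of all forms not involving $i$.

Every other form with coefficients in $[-H,H]$ can be written as $\kappa\,(i-\rho(y))$, where $1\le|\kappa|\le H$. Call $\rho$ its *root*. The form $E\rho$ has integer coefficients of absolute value at most $EH$. Consequently:

- each shift $\rho(y')-\rho(y)$ is a multiple of $G$;
- the difference of two roots is either the same at $y$ and $y'$, or has the same sign and absolute value greater than $G$ at both.

So one ordering sorts the roots at both points, and the gaps wider than $G$ occur in the same places. These wide gaps divide the roots into clusters. All roots of one cluster have the same shift $\delta$.

The *core* of a wide gap between consecutive roots $\rho<\rho^+$ is the set of integers $i$ with $\rho+R<i<\rho^+-R$. Removing the cores from $\mathbb Z$ leaves one interval for each cluster. We compare the products for $y$ and $y'$ piece by piece.

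*Cluster intervals.* The interval for $y'$ is the interval for $y$ translated by $\delta$. Forms whose roots lie in this cluster have equal values at $(y,i)$ and $(y',i+\delta)$. Every other root lies on the same side of both points, at distance more than $G-R>R$. Since $R$ divides $\delta$, the two points are $(H,R)$-alike. The factors therefore agree term by term.

*Cores.* On a core, every root is at distance more than $R$, on a fixed side. So $\varphi$ depends only on $i\bmod R$, by the same rule for $y$ and $y'$. The first elements of corresponding cores are congruent modulo $R$. Their lengths are congruent modulo $G$, and both are at least $G-2R-1\ge mR$.

The two products thus have the forms $x^jx_0$ and $x^{j'}x_0$, with $j,j'\ge m$ and $j\equiv j'\pmod m$. They are equal by (2). ∎

### 4.3 Qubit and angle expressions

Call an integer-valued function on $\mathbb Z^k$ *piecewise affine* if it is affine, with rational coefficients, on each of finitely many cells defined by linear inequalities and congruences.

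Every menu expression agrees with such a function on all tuples that arise in executions. Indeed, `abs`, `min` and `max` split cells by inequalities, and floor division splits them by congruences. For $e\bmod n$, the bound $e=O(n)$ leaves finitely many possible quotients $\kappa$, which are distinguished by the signs of the functions $e-\kappa n$. We fix such an extension to $\mathbb Z^k$ for each expression.

**Lemma 7.** For a piecewise affine function $f$, there are $H,c_0$ such that, for every integer $T\ge1$, both $f\bmod T$ and the truncation of $f$ are $(H,c_0T)$-regular. The truncation records $f$ if $|f|\le T$, and only its sign otherwise.

*Proof.* On each cell, write $f=(\lambda+\eta)/\nu$, where $\lambda$ is an integer linear form, $\eta$ is an integer, and $\nu$ is a positive integer. Let $H$ bound the coefficients of these forms and of the cell inequalities. Let $c_0$ be a multiple of all cell moduli and all $\nu$, larger than all constants in the inequalities and all $\nu+|\eta|$.

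Alike points then lie in the same cell, and their values of $f$ differ by a multiple of $T$. Moreover, $|\lambda|>c_0T$ implies that $|f|>T$ and that $f$ has the sign of $\lambda$. ∎

Angles need more care. They can have $\Theta(n)$ bits, and different expressions can have the same value.

**Lemma 8.** Fix $N\ge2$. There are $A=O(\log N)$ and an injective coding of the values $V$ occurring at sizes $n\le N$ by integer triples with entries of absolute value $N^{O(1)}$. For each gate statement and each $p$, the code modulo $p$ is determined by the truncation at $A$ of one expression and the residues modulo $p$ of two expressions.

*Proof.* Multiply all values $V$ by a common denominator of the menu's constants, and absorb powers of two into the exponents. Each value now has a representation $V=r2^a+b$ with integers $r,a,b$, where $r$ is odd or $r=a=0$. For a constant $K\ge1$, we have $|r|\le K$ and $|a|,|b|\le KN$. Put $A=\lceil\log_2(4K^2N)\rceil$.

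Suppose a value has two different such representations, $(r,a,b)$ and $(\tilde r,\tilde a,\tilde b)$. Then
$$\delta=r2^a-\tilde r2^{\tilde a}=\tilde b-b$$
is a nonzero integer with $|\delta|\le2KN$. Up to symmetry, there are three cases.

- If $\tilde r=0$, then $\tilde a=0$ and $1\le2^a\le2KN$.
- If both coefficients are odd and $a=\tilde a$, then $1/(2K)\le2^a\le KN$.
- If both are odd and $a<\tilde a$, then $a$ is the 2-adic valuation of $\delta$. Hence $1\le2^a\le2KN$ and $2^{\tilde a}\le|\delta|+K2^a\le4K^2N$.

In every case $|a|,|\tilde a|\le A$. Thus a representation with $|a|>A$ is the only representation of its value. Define
$$\operatorname{code}(V)=\begin{cases}(r,a,b)&\text{if }|a|>A,\\ (0,0,\;r2^{a+A}+2^Ab)&\text{if }|a|\le A.\end{cases}$$
The last entry in the second case is the integer $2^AV$. So the code depends only on $V$, is injective, and has the required size. Modulo $p$, it is determined by the truncation of $a$ and the residues of $a$ and $b$. ∎

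### 4.4 Convergence to the target family

*Proof of Theorem 2.* We first assume that both programs have size at most $S$. Suppose they disagree somewhere, and let $N$ be the least size with $P(N)\not\sim Q(N)$. We show that $\log N=O(\psi(S))$.

*Step 1: remove the commutation.* Define a word $\Lambda_P(n)$ as follows. For each ordered pair of gate names, loop over all choices of their qubit arguments in $\{0,\dots,n-1\}$. Whenever the resulting two sites are dependent, print a separator, followed by the gates of $P(n)$ at those sites. By (P),
$$P(n)\sim Q(n)\iff\Lambda_P(n)=\Lambda_Q(n).$$
These words are generated by loops nested to a constant depth $D$. At $n=N$, their lengths are $(SN)^{O(1)}$.

*Step 2: reduce the alphabet.* Encode each gate by an integer vector of fixed length that records its name, its qubits and the angle code of Lemma 8. Give the separator its own vector. Let $\chi$ reduce these vectors modulo $p$.

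By (D), we can choose $p=O(\log N)$ so that $\chi\Lambda_P(N)\ne\chi\Lambda_Q(N)$. If the lengths agree, choose $p$ to preserve one differing coordinate at the first mismatch. Otherwise take $p=2$.

*Step 3: separate the words.* Lemma 5 gives $m\le e^{O(\psi(SN))}$ with
$$\chi\Lambda_P(N)\not\equiv_m\chi\Lambda_Q(N).\tag{3}$$

*Step 4: decrease the size.* Keep $A$, $p$ and $m$ fixed, and work in the monoid of $\equiv_m$-classes. Write every loop of Step 1 as a product over all integer values of its counter. Each print statement contributes its reduced code if all enclosing range conditions and site tests hold, and the identity otherwise. With the extensions of Section 4.3, this defines a function of $n\in\mathbb Z$. For $2\le n\le N$, its value is the class of $\chi\Lambda_P(n)$.

The range conditions and site tests are sign conditions on piecewise affine functions from a fixed finite list. By Lemma 8, and Lemma 7 with $T=pA$, every print statement contributes an $(H_0,c_1pA)$-regular function. The constants $H_0,c_1$ depend only on the menu and the rule.

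Apply Lemma 6 from the innermost loops outwards. The functions for $P$ and $Q$ are then both $(H_1,R)$-regular, where $H_1$ is a constant and
$$R=O(pA\,m^D).$$

Suppose $N>2R$. Then $n'=N-R$ satisfies $2\le n'<N$ and is $(H_1,R)$-alike to $N$. By the minimality of $N$,
$$\chi\Lambda_P(N)\equiv_m\chi\Lambda_P(n')=\chi\Lambda_Q(n')\equiv_m\chi\Lambda_Q(N),$$
which contradicts (3).

Hence $N\le2R$, and so $\log N=O(\psi(SN))$. If $N\ge S$, this forces $N=O(1)$. Otherwise it gives $\log N=O(\psi(S))$, as claimed.

*Step 5: remove the size bound on $Q$.* Apply the bound just proved to the empty program and a program consisting of one gate statement inside its context. Both have size at most $d+1$. We obtain a constant $N_1$ such that any gate statement that is ever executed is executed at some $n\le N_1$.

If $Q$ agrees with $P$ up to $N_1$, it therefore has at most
$$\sum_{n=2}^{N_1}|P(n)|=O(s)$$
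gate statements that are ever executed. Delete the other gate statements, and then all loops with empty bodies. No output changes, and the remaining program has size $O(s)$. Steps 1–4 now apply with $S=O(s)$, and a sufficiently large $c$ completes the proof. ∎

All constants in this proof are computable from the menu and the rule. In particular, comparing the words $\Lambda$ up to $N(s)$ decides, in time $s^{1+o(1)}$, whether two programs of size at most $s$ agree under $\sim$ at every size.

### 4.5 Dependence on the menu

Both theorems need their dependence on the menu. A loop over `range(n-k)` emits nothing until $n>k$, so no cutoff can be independent of the menu. For the running time, we have the following.

**Proposition 9.** If the menu is part of the input, deciding whether a consistent program exists is NP-hard, even at depth one.

*Proof.* We reduce from Exact Cover [13], with universe $\{2,\dots,N\}$ and subsets $S_j$. Permit only the gate statement `h(0)`, and only inside a loop. For each $j$, permit a header with trip count
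$$\sum_{u\in S_j}\max(0,\,1-|n-u|),$$
which is the indicator of $n\in S_j$. Let each $C_n$ be a single Hadamard gate on qubit 0. A program is consistent exactly when the sets selected by its gate statements, counted with multiplicity, cover each element once. ∎

## 5 Applications

We apply the theorems to the kinds of circuit families studied in [1], using any menu that contains the statements needed below.

### 5.1 1-qubit ansatz and gate set transpilation

The one-qubit patterns of [1] are short programs in our language. An example is `for i in range(n): rx(pi/2**i, i)`.

Now replace each gate by a fixed sequence of gates on its qubits, with angles that are nonzero rational multiples of $\pi$ or of the original angle. This covers
$$R_y(\theta)=R_z(\pi/2)\,R_x(\theta)\,R_z(-\pi/2)$$
and the usual decomposition of a controlled phase into CNOTs and phases $\pm\theta/2$.

Such a replacement produces another finite menu, and increases program size by at most a constant factor. Corollary 3 therefore applies to the translated circuits. It continues to apply if each training circuit is independently reordered under the commutation rule.

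### 5.2 Conventional quantum algorithms

GHZ preparation has a program of size 3:

```
h(0)
for i in range(n-1): cx(i, i+1)
```

The QFT has a program of size 6:

```
for i in range(n):
    h(i)
    for j in range(n-1-i): cp(pi/2**(j+1), i+j+1, i)
for i in range(n//2): swap(i, n-1-i)
```

For phase estimation of a phase gate with eigenvalue $e^{2\pi\mathrm i\phi}$, where $\phi$ is a nonzero rational, start with

```
x(n-1)
for i in range(n-1): h(i)
for i in range(n-1): cp(2*pi*phi*2**(n-2-i), i, n-1)
```

Then append the inverse QFT on the first $n-1$ qubits. It is obtained from the QFT program by reversing the statements and counters and negating the angles. The total size is 11.

For each of these families, and for every $N$, Algorithm 1 with the empty rule reproduces the training gate lists exactly. All three similarity scores of [1] then equal 1.

Once $N\ge N(s)$, the output is also correct at all sizes. It therefore never emits a repeated qubit or divides by zero, two failures discussed in [1]. Since Theorem 2 holds for every consistent program over the menu, the same conclusion applies to an exact fit found by genetic programming or any other method.

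## 6 Conclusion

For every fixed menu, a shortest program for an entire circuit family can be recovered in polynomial time. The training circuits need only a number of qubits that is subpolynomial in the program length. This holds at any fixed loop depth and under reordering of commuting gates, and it requires no simulation of unitaries.

The guarantees have limits. The exponent of the running time and the constant in $N(s)$ are large for realistic menus, and we do not show that the training sizes used in [1] suffice. Angles must be exact. The relation $\sim$ is finer than equality of unitaries, and it does not account for routing, gate cancellation or merged rotations.

Two questions follow naturally. One is whether the exponent in Theorem 1 can be made independent of the menu. The other is whether Theorem 2 extends to circuits in which adjacent inverse gates have been cancelled.
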